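\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\mycase}[1]{\medskip\noindent\underline{Case #1}:}

\title{Better Bounds for Local and Centralized\\
Frequency Allocation in Hexagonal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cellular network is commonly represented by the triangular lattice, with a
load on every vertex. Each vertex must receive as many frequencies as its load,
and adjacent vertices may not share any. An algorithm is measured by the ratio
of its largest frequency to the maximum load $\omega$ of a clique. It is
$1$-local if a vertex knows only its position and the loads on itself and its
six neighbors. The ratio $4/3$ is known to be achievable when vertices see to
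distance $2$. For $1$-local algorithms, a series of papers lowered the ratio
from $3/2$ to $33/24$, leaving open whether $4/3$ can be reached.

We answer this question with a $1$-local algorithm that uses at most
$\frac43\omega+20$ frequencies. We also show that no $1$-local algorithm has
ratio below $5/4$, and that $5/4$ is the exact optimum for triangle-free
instances. Finally, we give a centralized algorithm with asymptotic ratio
$(9-\sqrt{17})/4<1.22$. This improves the best bound on the weighted chromatic
number of hexagonal graphs, and it shows that the optimal bound cannot be
attained $1$-locally. The proofs replace algorithms by static families of sets
with prescribed disjointness properties.
\end{abstract}

\section{Introduction}

\paragraph{Frequency allocation in hexagonal graphs.}
If the cells of a network are regular hexagons, then their conflict graph is
the triangular lattice. An instance assigns an integer \emph{load}
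$\ell_v\ge0$ to each vertex $v$, with finitely many loads positive. The
vertices of positive load induce a \emph{hexagonal graph}. An allocation gives
each vertex $v$ a set of $\ell_v$ positive integers, its \emph{frequencies}, so
that the sets of adjacent vertices are disjoint. Its cost is the largest
frequency used, and $\opt$ is the minimum cost. The maximum total load of a
clique is denoted by $\omega$. Clearly $\opt\ge\omega$.

McDiarmid and Reed~\cite{MR}, and independently Narayanan and
Shende~\cite{NS}, proved that $\opt\le\frac43\omega+O(1)$. A preprint of
\v{Z}erovnik~\cite{Z} announces the ratio $5/4$. The lattice contains an
induced $9$-cycle, so no ratio below $9/8$ is possible. The McDiarmid--Reed
conjecture, often stated only for triangle-free hexagonal graphs, says that
$9/8$ is the correct value.

\paragraph{Local frequency allocation.}
Loads change over time, so it is desirable that each cell compute its own
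frequencies from nearby information. Janssen, Krizanc, Narayanan and
Shende~\cite{JKNS} introduced a model for this purpose. An algorithm is
\emph{$r$-local} if the set given to $v$ is a function of the position of $v$
and of the loads within distance $r$ from $v$. In particular, $\omega$ is not
known to the vertices. Following the literature on this model, we call an
algorithm \emph{$R$-competitive} if its cost never exceeds $R\omega+\lambda$,
for some constant $\lambda$.

The algorithms in~\cite{JKNS} have ratios $3$, $3/2$, $17/12$ and $4/3$ for
$r=0,1,2$ and $4$, respectively. \v{S}parl and \v{Z}erovnik~\cite{SZ2} obtained
$4/3$ with $r=2$. For $r=1$, the ratio was improved to $13/9$~\cite{CZZ},
$17/12$~\cite{W1}, $7/5$~\cite{SWZ} and $33/24$~\cite{WZ}, and $4/3$ was
reached on a subclass of hexagonal graphs~\cite{W2}. Whether a $1$-local
$4/3$-competitive algorithm exists in general has remained open. We are not
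aware of any lower bound above $9/8$ in this model.

\paragraph{Our contribution.}
We resolve this question by giving a $1$-local algorithm of cost at most
$\frac43\omega+20$. We also prove a lower bound of $5/4$ for all $1$-local
algorithms. On triangle-free instances we match this bound, so there the
optimal ratio is exactly $5/4$. For unrestricted algorithms we show that
\[
  \opt\le R_0\,\omega+4\sqrt\omega+15,
  \qquad\text{where } R_0=(9-\sqrt{17})/4\approx1.2192 .
\]
Since $R_0<5/4$, the best asymptotic bound on $\opt$ in terms of $\omega$ is
out of reach of $1$-local algorithms. We do not prove the McDiarmid--Reed
conjecture, and for general instances we do not close the gap between $5/4$ and
$4/3$.

The method comes from the work of Chrobak, Je\.z and Sgall~\cite{CJS} on
incremental allocation in bipartite graphs. They showed that an algorithm is
equivalent to an \emph{F-system}. This is a fixed table of frequency sets,
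indexed by the states of a vertex, in which two sets are disjoint whenever
their states can occur on adjacent vertices. The table must be economical for
all values of the optimum at once. They achieve this by building the sets from
prefixes of private and shared pools, and by removing the prefixes that a
neighbor might use. In their problem, a vertex does not know the future value
of the optimum. In ours, it does not know the value of $\omega$ as seen by its
neighbor. F-systems turn out to handle the second kind of uncertainty as well
as the first.

\paragraph{Other related work.}
For triangle-free hexagonal graphs, Havet~\cite{H} proved the ratio $7/6$, and
a $2$-local algorithm with ratio $5/4$ appears in~\cite{SZ1}. Godin and
Togni~\cite{GT} give computational evidence for the ratio $9/8$ in this case.

Several of our ingredients are known. Borrowing from the pools of a
$3$-coloring, with an additional pool divided by parity along lattice lines, is
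the pattern of the earlier algorithms~\cite{MR,NS,JKNS,SZ2}. What is new in
Section~\ref{sec:upper} is the rule that divides this additional pool. Proving
lower bounds for local algorithms through a graph of views goes back to
Linial~\cite{L}. Section~\ref{sec:central} uses coverings by perfect subgraphs,
a technique of Gerke and McDiarmid~\cite{GM}, and a discrete version of the
simplex partition behind exponential-clock rounding~\cite{BNS}.

\section{Preliminaries}

The vertex set of the lattice is $\Z^2$. Let $d_1=(1,0)$, $d_2=(0,1)$ and
$d_3=(-1,-1)$, with subscripts taken modulo $3$. A vertex $v$ has three
\emph{forward} neighbors $v+d_i$ and three \emph{backward} neighbors $v-d_i$.
The neighbors $v+d_i$ and $v-d_i$ are \emph{opposite}, and the edges to them
have \emph{direction} $i$. The six neighbors induce a $6$-cycle, in which
$v+d_i$ is adjacent to $v-d_j$ exactly when $i\ne j$. Every clique is contained
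in a triangle, so $\omega$ is the maximum load of a triangle.

We use three labelings of a vertex $v=(v_1,v_2)$.
\begin{itemize}
\item Its \emph{class} is $(v_1+v_2)\bmod3$. If $v$ has class $c$, then its
forward neighbors have class $c+1$ and its backward neighbors have class $c-1$.
\item Its \emph{coset} is $v\bmod2\in\Z_2^2$. Opposite neighbors have the same
coset, and the cosets of $v$, $v+d_1$, $v+d_2$, $v+d_3$ are all different.
\item Its \emph{parities} are $\pi_1(v)=\pi_3(v)=v_1\bmod2$ and
$\pi_2(v)=v_2\bmod2$. The endpoints of an edge of direction $i$ have different
values of $\pi_i$.
\end{itemize}

A \emph{view} $V$ consists of a vertex $v$, its load $k$, and the loads $x_i$
of $v+d_i$ and $y_i$ of $v-d_i$, for $i=1,2,3$. For a given view we write
\[
 X=\max_i x_i,\qquad Y=\max_i y_i,\qquad t=t(V)=k+\max_{i\ne j}\,(x_i+y_j).
\]
Thus $t$ is the maximum load of a triangle containing $v$. Note that
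$k+X\le t$ and $k+Y\le t$, while $k+X+Y$ may exceed $t$.

A \emph{pool} $S$ is an infinite sequence of frequencies. By $S[n]$ we denote
the set of its first $n$ elements, which is empty for $n\le0$. When we use $p$
pools, we take them to be the residue classes modulo $p$, in increasing order.
Their first $m$ elements then form the set $\{1,\dots,pm\}$.

\section{Competitive F-Systems}

Views at adjacent vertices $u$ and $v$ overlap in four vertices, namely $u$,
$v$ and their two common neighbors. We say that the views \emph{conflict} if
they assign the same loads to these four vertices. An \emph{F-system} is a
family of sets $F_V$ of frequencies, one for each view $V$, such that
\begin{description}
\item[(F1)] $|F_V|\ge k$, where $k$ is the load at the center of $V$, and
\item[(F2)] $F_V\cap F_{V'}=\emptyset$ whenever $V$ and $V'$ conflict.
\end{description}
It is \emph{$R$-competitive} if there is a constant $\lambda$ such that, for
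every view $V$, all elements of $F_V$ are at most $R\cdot t(V)+\lambda$.

\begin{lemma}\label{lem:equiv}
An $R$-competitive $1$-local algorithm exists if and only if an
$R$-competitive F-system exists. The constant $\lambda$ is the same for both.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $F_V$ be the set that the algorithm outputs on view $V$.
Then (F1) holds. Two conflicting views occur together in the instance that
agrees with both and is zero elsewhere, which gives (F2). Now consider the
instance that agrees with one view $V$ at $v$ and is zero elsewhere. A triangle
avoiding $v$ contains at most two neighbors of $v$, and these lie in a common
triangle with $v$. Hence $\omega=t(V)$ in this instance, and the elements of
$F_V$ are at most $R\cdot t(V)+\lambda$.

$(\Leftarrow)$ A vertex with view $V$ takes the $k$ smallest elements of $F_V$.
The views of adjacent vertices in an instance conflict, so the allocation is
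valid. Its cost is at most $R\omega+\lambda$, because $t(V)\le\omega$.
\end{proof}

\section{An Upper Bound}\label{sec:upper}

In this section we construct a $4/3$-competitive F-system. We then show how to
do better when there are no triangles.

\paragraph{Intuitions.}
Give each class $c$ two pools, $P^c_+$ and $P^c_-$, and let a vertex use only
the first $m$ frequencies of any pool. A vertex of class $c$ draws equally from
its own two pools. If this is not enough, it borrows from $P^{c+1}_+$ and
$P^{c-1}_-$, skipping the prefixes that its neighbors may be using. With
$m=t/4$ this always suffices, and it gives the known ratio $3/2$.

We reduce $m$ to $t/6$ and add two pools $Q_0,Q_1$ shared by all vertices. If
$\omega$ were known, a vertex of load $\ell$ would need at most $\ell-\omega/3$
frequencies beyond its own pools. The endpoints of an edge do not know
$\omega$, and they may have different values of $t$. However, both know the
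load $h$ of the heavier triangle on their edge. So we reserve a prefix of
length $\ell-h/3$ of a shared pool for the less loaded endpoint, and we leave
everything else to the other endpoint. This prefix is long enough for every
$t\ge h$. A vertex can be squeezed by two of its edges, but we will see that it
can then borrow as much as it has lost.

\paragraph{Construction of a $4/3$-competitive F-system.}
We first round all loads up to multiples of $6$. This preserves conflicts and
increases $t$ by at most $15$. From now on we work with the rounded loads. We
use the eight pools $P^c_+,P^c_-$ (for $c\in\Z_3$) and $Q_0,Q_1$.

Let $e$ be an edge of direction $i$. Its \emph{junior} endpoint is the one with
the smaller load, or the one with $\pi_i=0$ if the loads are equal. The other
endpoint is \emph{senior}. Let $u$ be the junior endpoint, and let $h_e$ be the
larger of the loads of the two triangles containing $e$. Define
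\[
   n_e=\ell_u-h_e/3, \qquad Z_e=Q_{\pi_i(u)}[n_e].
\]
These definitions depend only on the four loads seen by both endpoints. We say
that $e$ \emph{denies} the frequencies of $Z_e$ to its senior endpoint, and all
other frequencies of $Q_0\cup Q_1$ to its junior endpoint.

Let $V$ be a view at a vertex $v$ of class $c$. Put $m=t/6$ and
$W=Q_0[m]\cup Q_1[m]$. The set $F_V$ is the union of three parts:
\begin{align*}
 \text{own:}\quad & P^c_+[\min(k/2,m)]\;\cup\;P^c_-[\min(k/2,m)],\\
 \text{borrowed:}\quad & \big(P^{c+1}_+[m]\setminus P^{c+1}_+[X/2]\big)\;\cup\;
      \big(P^{c-1}_-[m]\setminus P^{c-1}_-[Y/2]\big),\\
 \text{shared:}\quad & \text{the frequencies of $W$ that no edge at $v$ denies to $v$.}
\end{align*}
All elements of $F_V$ are at most $8m=4t/3$. In terms of the original loads,
this gives $R=4/3$ and $\lambda=20$.

Next we check (F2). Take conflicting views at $u$ and $v=u+d_i$, whose classes
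are $c$ and $c+1$. In the pools of class $c$, the vertex $u$ stays within the
first $\ell_u/2$ positions. The vertex $v$ skips these positions, because its
value of $Y$ is at least $\ell_u$. The pools of class $c+1$ are handled
symmetrically. In the third class, $u$ uses only $P^{c-1}_-$ and $v$ uses only
$P^{c-1}_+$. Finally, the edge $uv$ denies each frequency of $Q_0\cup Q_1$ to
one of its endpoints.

It remains to prove (F1). If $k\le2m$, the own part has $k$ elements. So assume
that $r=k-2m>0$. The own part then has $2m$ elements, and we must find $r$ more.
Call an edge $e$ at $v$ \emph{active} if $n_e>0$, and let $B_e$ be the set of
frequencies of $W$ that $e$ denies to $v$. Order $W$ by listing $Q_0[m]$
upwards and then $Q_1[m]$ downwards.

\begin{lemma}\label{lem:edges}
Assume that $r>0$, and let $e$ be an edge at $v$.
\begin{itemize}
\item[(a)] If $v$ is junior on $e$, then $n_e\ge r$. Consequently
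$B_e=\emptyset$ unless $e$ is active.
\item[(b)] If $e$ is active, then $Z_e\subseteq W$ and $|W\setminus B_e|\ge r$.
\item[(c)] If $e$ has direction $i$, then $B_e$ is a final segment of $W$ when
$\pi_i(v)=0$, and an initial segment when $\pi_i(v)=1$.
\item[(d)] No triangle contains two active edges at $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $h_e\le t=6m$. If $v$ is junior, then $n_e=k-h_e/3\ge k-2m$, which
proves (a).

The junior load is at most $h_e/2$, so $n_e\le h_e/6\le m$ and
$Z_e\subseteq W$. If $v$ is junior, then $|W\setminus B_e|=n_e\ge r$. If $v$ is
senior and $u$ is the other endpoint, then
$k+n_e=k+\ell_u-h_e/3\le 2h_e/3\le4m$. Hence $|W\setminus B_e|=2m-n_e\ge r$,
which proves (b).

Suppose that $\pi_i(v)=0$. If $v$ is junior, then $B_e$ is the complement in
$W$ of a prefix of $Q_0[m]$. If $v$ is senior, then $B_e$ is a prefix of
$Q_1[m]$. Both are final segments of $W$. The other parity is symmetric, which
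proves (c).

Both endpoints of an active edge $e$ have load greater than $h_e/3$. If two
edges of a triangle were active, each of its three vertices would carry more
than a third of its load. This is impossible, which proves (d).
\end{proof}

The shared part of $F_V$ is $W\setminus\bigcup_e B_e$. By (c), this union is
already the union of the longest initial and the longest final segment among
the sets $B_e$. There are three cases.

\mycase{1} All sets $B_e$ are empty. The shared part then has $2m$ elements.
Since $X,Y\le6m-k$, the borrowed part has at least
$(m-X/2)+(m-Y/2)\ge k-4m$ elements. Together they have at least $r$.

\mycase{2} The union equals $B_e$ for one active edge $e$. By (b), the shared
part has at least $r$ elements.

\mycase{3} The union equals $B_e\cup B_{e'}$, where $e=vu$ and $e'=vu'$ are
active, and neither set contains the other. By (c), the vertices $u$ and $u'$
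are not opposite. By (d), they are not adjacent. So they are both forward or
both backward neighbors of $v$. We assume they are forward; otherwise replace
$Y$ by $X$ below.

A backward neighbor of load $Y$ is adjacent to two of the three forward
neighbors. It is therefore adjacent to $u$ or $u'$, say to $u'$. Then
$k+\ell_{u'}+Y\le h_{e'}$, so the junior load on $e'$ is at most
$(h_{e'}-Y)/2$. Hence
\[
   n_{e'}\;\le\;h_{e'}/6-Y/2\;\le\;m-Y/2 ,
\]
and the borrowed part has at least $n_{e'}$ elements. If $v$ is junior on $e'$,
then $n_{e'}\ge r$ by (a), and we are done. If $v$ is senior, then
$|B_{e'}|=n_{e'}$. By (b) applied to $e$, the shared part has at least
$r-n_{e'}$ elements, and the two parts together have at least $r$.

\medskip
This completes the proof of (F1). Lemma~\ref{lem:equiv} now yields the
following.

\begin{theorem}\label{thm:upper}
There is a $1$-local algorithm for frequency allocation in hexagonal graphs
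whose cost is at most $\frac43\omega+20$.
\end{theorem}

\paragraph{Triangle-free instances.}
Suppose now that the loaded vertices induce no triangle. Call a loaded vertex
$v$ a \emph{source} if it has no loaded backward neighbor. Otherwise call it a
\emph{sink} if it has no loaded forward neighbor. In the remaining case its
loaded neighbors are exactly $v+d_i$ and $v-d_i$ for some $i$, and we call $v$
\emph{$i$-straight}.

We use ten pools: the six pools $P^c_\pm$, and one pool for each coset. Write
$C(v)$ for the pool of the coset of $v$. A loaded vertex $v$ of class $c$
\emph{holds} the pools $P^c_+$, $P^c_-$ and $C(v)$, and one more. This fourth
pool is $P^{c-1}_-$ for a source, $P^{c+1}_+$ for a sink, and $C(v+d_{i+1})$
for an $i$-straight vertex.

Adjacent loaded vertices hold different pools. Indeed, let $v=u+d_i$, where $u$
has class $c$. Then $u$ is a source or $i$-straight, and $v$ is a sink or
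$i$-straight. So the pools of $u$ and those of $v$ belong, respectively, to the
disjoint lists
\[
 P^c_\pm,\;P^{c-1}_-,\;C(u),\;C(u+d_{i+1})
 \qquad\text{and}\qquad
 P^{c+1}_\pm,\;P^{c-1}_+,\;C(u+d_i),\;C(u+d_{i+2}).
\]

Round the loads up to multiples of $8$, which increases $\omega$ by at most
$14$. For a loaded vertex put $M=\max(X,Y)$ and $m=(k+M)/8$. If $k\le M$, the
vertex takes the first $k/4\le m$ frequencies of each pool it holds. If $k>M$,
it takes the first $m$ frequencies of each pool it holds, and positions
$M/4+1,\dots,m$ of the six other pools. In the second case it receives
$10m-3M/2=(5k-M)/4\ge k$ frequencies. Its loaded neighbors all fall into the
first case and use only positions up to $M/4$ of the pools they hold, so there
is no collision. No frequency exceeds $10m\le\frac54(\omega+14)$, and we obtain
the following.

\begin{theorem}\label{thm:trianglefree}
There is a $1$-local algorithm for triangle-free instances whose cost is at
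most $\frac54\omega+18$.
\end{theorem}

\section{A Lower Bound}

We now show that no F-system is $R$-competitive for $R<5/4$. The idea is to
place five views at every vertex, and to prove that a single frequency can
serve, on average, at most two of them.

Fix an F-system with parameters $R$ and $\lambda$, and fix $k\ge1$. Each of the
five views at $v$ has load $k$ on $v$ and on some of its neighbors, and load
$0$ on the other neighbors. The loaded neighbors are the three forward ones in
the \emph{source view}, the three backward ones in the \emph{sink view}, and
$v\pm d_i$ in the \emph{$i$-straight view}. All these views have $t=2k$, so
their frequencies are at most $N=2kR+\lambda$. Moreover, each of the source and
$i$-straight views at $v$ conflicts with each of the sink and $i$-straight
views at $v+d_i$. Indeed, all four views put load $k$ on $v$ and $v+d_i$, and
load $0$ on their common neighbors.

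Fix a frequency $f$. We say that $v$ \emph{wins} the edge to $v+d_i$ if $f$
belongs to the set of the source view or of the $i$-straight view at $v$.
Otherwise $v+d_i$ wins this edge. By (F2), if $f$ belongs to the set of one of
the five views at $v$, then $v$ wins the edges to all loaded neighbors in that
view. A vertex is \emph{full} if it wins all six of its edges. Two full
vertices cannot be adjacent. For each vertex $v$, define:
\begin{itemize}
\item $w(v)$, the number of edges won by $v$;
\item $s(v)$, the number of directions in which $v$ wins both edges;
\item $g(v)$, the number of triples, among the three forward edges and the
three backward edges, that $v$ wins entirely;
\item $q(v)$, the number of ordered pairs $(u,z)$ such that $\{v,u,z\}$ is a
triangle, $u$ is full, and $v$ wins the edge $vz$.
\end{itemize}
Then $f$ serves at most $g(v)+s(v)$ of the five views at $v$.

\begin{lemma}\label{lem:local}
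If $v$ is not full, then $6\big(g(v)+s(v)\big)+q(v)\le4w(v)$.
\end{lemma}

\begin{proof}
We omit the argument $v$. Every edge lies in two triangles, and $v$ loses its
edges to full neighbors. So $q\le2w$ and $q\le2(6-w)$. Since $v$ is not full,
$g\le1$ and $s\le2$.

If $g=1$, then $w=3+s$ and $q\le6-2s$. The left-hand side is then at most
$12+4s=4w$.

If $g=0$, write $w=2s+p$, where $p\ge0$. We must show that $q\le2s+4p$. For
$s\le p$ this follows from $q\le2w=4s+2p$. For $s=2$ it follows from
$q\le2(6-w)\le4$. The remaining possibility is $s=1$ and $p=0$. Here $v$ wins
exactly the edges to two opposite neighbors. The other four neighbors form two
adjacent pairs, so at most two of them are full. Each of the four is adjacent
to only one of the two opposite neighbors. Hence $q\le2$, as required.
\end{proof}

\begin{lemma}\label{lem:density}
Let $\Lambda=\{1,\dots,n\}^2$. Then
$\sum_{v\in\Lambda}\big(g(v)+s(v)\big)\le2n^2+O(n)$, where the implied constant
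is absolute.
\end{lemma}

\begin{proof}
A full vertex has $g+s=5$, $q=0$ and $w=6$, so it exceeds the inequality of
Lemma~\ref{lem:local} by exactly $6$. If $\Lambda$ contains $\phi$ full
vertices, then
\[
 6\sum_{v\in\Lambda}\big(g(v)+s(v)\big)\;\le\;
 4\sum_{v\in\Lambda}w(v)+6\phi-\sum_{v\in\Lambda}q(v).
\]
Every edge is won once, so $\sum w(v)\le3n^2+O(n)$. For a full vertex $u$, each
of the six edges joining two neighbors of $u$ is won by an endpoint $v$, and
contributes a pair $(u,z)$ to $q(v)$. So $\sum q(v)\ge6\phi-O(n)$, and the
lemma follows.
\end{proof}

By (F1), the sets of the $5n^2$ views centered in $\Lambda$ have total size at
least $5kn^2$. By Lemma~\ref{lem:density}, their total size is at most
$N(2n^2+O(n))$. Letting $n\to\infty$ gives $2kR+\lambda\ge5k/2$. As $k$ is
arbitrary, $R\ge5/4$.

For the views and conflicts used here, the instances built in the proof of
Lemma~\ref{lem:equiv} are stars and double stars. They are triangle-free and
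satisfy $\opt=\omega=2k$. Together with Theorem~\ref{thm:trianglefree}, this
proves the following.

\begin{theorem}\label{thm:lower}
Every $R$-competitive $1$-local algorithm has $R\ge5/4$. This holds even on
triangle-free instances, even if $\omega$ is known, and even if the cost is
compared with $\opt$. On triangle-free instances the optimal ratio is exactly
$5/4$.
\end{theorem}

\section{A Centralized Upper Bound}\label{sec:central}

In this section we go below $5/4$ by combining a table of frequency sets with
a step that is not local.

\paragraph{Intuitions.}
We build a table that gives each vertex roughly a $k/D$ fraction of its
frequencies, where $D=k+X+Y$. If $D\le\omega$ at all vertices, this alone has
ratio $1$. A second method deletes one coset and colors the remaining vertices
optimally. Using each coset in turn, it has ratio $4/3$. The two methods fail
in different places. If $D>\omega$, then the heaviest forward and backward
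neighbors are opposite, so they lie in one coset. When that coset is deleted,
the two triangles left at the vertex are light, and the second method can give
it more.

To state this precisely, let $t_i$ be the larger load of the two triangles at
$v$ that avoid $v\pm d_i$. That is, for $\{i,j,l\}=\{1,2,3\}$ we put
$t_i=k+\max(x_j+y_l,\;x_l+y_j)$.

\begin{lemma}\label{lem:tradeoff}
For every view there is an $i$ such that $D+t_i\le2t$.
\end{lemma}

\begin{proof}
If $X=x_i$ and $Y=y_j$ for some $i\ne j$, then $D\le t$ and any index works.
Otherwise $X=x_i$ and $Y=y_i$ for some $i$. For either ordering $j,l$ of the
other two indices,
\[
  D+(k+x_j+y_l)=(k+x_j+y_i)+(k+x_i+y_l)\le2t. \qedhere
\]
\end{proof}

\paragraph{Construction of the allocation.}
We use the constants
\[
 \alpha=\frac{85-13\sqrt{17}}{68}\approx0.462,\qquad
 \beta=\frac{17-\sqrt{17}}{68}\approx0.189 .
\]
Squaring shows that $\sqrt{\alpha\beta}=(9\sqrt{17}-17)/68$. It follows that
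\begin{equation}\label{eq:constants}
  \tfrac12\big(\sqrt\alpha+\sqrt\beta\big)^2+2\beta=1
  \qquad\text{and}\qquad \alpha+4\beta=R_0 .
\end{equation}
Assume that $\omega\ge1$. The next two lemmas use disjoint sets of frequencies,
which we number consecutively at the end. Each lemma gives sets to the loaded
vertices so that adjacent vertices receive disjoint sets.

\begin{lemma}\label{lem:simplex}
Using at most $\alpha\omega+4\sqrt\omega+3$ frequencies, we can give each
loaded vertex at least $\alpha\omega k/D$ of them.
\end{lemma}

\begin{proof}
Let $\sigma=\sqrt{2\alpha\omega}<\sqrt\omega$ and $n=\lceil\sigma\rceil$. Each
class has $n$ private frequencies, given to all its loaded vertices. The shared
frequencies are the triples $z=(z_0,z_1,z_2)$ of positive integers with sum
$n+1$, whose coordinates are indexed by the classes. The total number of
frequencies is
$3n+n(n-1)/2\le\alpha\omega+\frac72\sigma+3$. A loaded vertex of class $c$
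receives the shared frequencies in
\[
  F^c_{k,X,Y}=\{\,z:\; Xz_c<kz_{c+1}\ \text{ and }\ Yz_c<kz_{c-1}\,\}.
\]

Let $u$ and $v=u+d_i$ be loaded, with classes $c$ and $c+1$. If $u$ receives
$z$, then $\ell_vz_c<\ell_uz_{c+1}$. If $v$ receives $z$, then
$\ell_uz_{c+1}<\ell_vz_c$. So their sets are disjoint.

To count the elements of $F^c_{k,X,Y}$, fix $z_c=j\ge1$. Every integer
$z_{c+1}$ strictly between $jX/k$ and $n+1-j-jY/k$ determines an element of
this set. There are at least $n-jD/k$ such integers. Hence
\[
 |F^c_{k,X,Y}|\;\ge\;\sum_{j\ge1}\max(0,\,n-jD/k)
 \;\ge\;\int_0^\infty\max(0,\,n-\xi D/k)\,d\xi-n\;=\;\frac{n^2k}{2D}-n .
\]
With its private frequencies, the vertex has at least
$n^2k/(2D)\ge\alpha\omega k/D$.
\end{proof}

\begin{lemma}\label{lem:konig}
Using at most $4\beta\omega+12$ frequencies, we can give each loaded vertex at
least $\beta\omega k\,(1/t_1+1/t_2+1/t_3)$ of them.
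\end{lemma}

\begin{proof}
Fix a coset $\Gamma$. A vertex $v\notin\Gamma$ has its neighbors $v\pm d_i$ in
$\Gamma$ for exactly one index $i=i(v)$. It lies in exactly two triangles that
avoid $\Gamma$, and these contain its other four neighbors. The lattice
triangles come in two orientations. The two triangles at $v$ are reflections of
each other through $v$, so their orientations differ.

Form a multigraph whose nodes are the triangles avoiding $\Gamma$. For each
loaded vertex $v\notin\Gamma$, join its two triangles by
$\lceil\beta\omega\ell_v/t_{i(v)}\rceil$ parallel edges, where $t_{i(v)}$ is
computed from the view of $v$. This multigraph is bipartite, with the two
orientations as its sides. If a node $T$ has load $\ell(T)>0$, then
$t_{i(v)}\ge\ell(T)$ for each $v\in T$. So the degree of $T$ is at most
\[
  \sum_{v\in T}\big(\beta\omega\,\ell_v/\ell(T)+1\big)=\beta\omega+3 .
\]
By K\H{o}nig's theorem, a bipartite multigraph of maximum degree $\Delta$ has a
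proper edge coloring with $\Delta$ colors. Take such a coloring, and give each
$v$ the colors of its parallel edges. Adjacent vertices outside $\Gamma$ lie in
a common triangle avoiding $\Gamma$, so they receive disjoint sets.

Do this for all four cosets, with separate frequencies for each. A vertex lies
outside three of the cosets, and for these $i(v)$ takes each of the values
$1,2,3$ once.
\end{proof}

We now add the two allocations. Consider a loaded vertex, and choose $i$ as in
Lemma~\ref{lem:tradeoff}, so that $D+t_i\le2\omega$. The other two values $t_j$
are at most $\omega$. By the Cauchy--Schwarz inequality and
\eqref{eq:constants}, the number of frequencies that the vertex receives is at
least
\[
  k\Big(\frac{\alpha\omega}{D}+\frac{\beta\omega}{t_i}+2\beta\Big)
  \;\ge\;k\Big(\frac{(\sqrt\alpha+\sqrt\beta)^2\,\omega}{D+t_i}+2\beta\Big)
  \;\ge\;k .
\]
Each vertex keeps $k$ of these. By \eqref{eq:constants}, at most
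$R_0\omega+4\sqrt\omega+15$ frequencies are used in total. The only step that
is not given by a formula is bipartite edge coloring, so we have proved the
following.

\begin{theorem}\label{thm:central}
Every instance satisfies $\opt\le R_0\omega+4\sqrt\omega+15$, where
$R_0=(9-\sqrt{17})/4\approx1.2192$. In particular, $\opt\le1.22\,\omega+O(1)$.
Such an allocation can be computed in time polynomial in $\omega$ and the
number of loaded vertices.
\end{theorem}

\section{Final Comments}

The optimal $1$-local ratio lies between $5/4$ and $4/3$, and we do not know
its value. By Theorem~\ref{thm:trianglefree}, a better lower bound must use
views that contain loaded triangles. The equivalence in Lemma~\ref{lem:equiv}
makes this a question about one explicit conflict graph.

For centralized algorithms, the optimal ratio with respect to $\omega$ lies
between $9/8$ and $R_0$. Tuning the sizes of the pools in
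Section~\ref{sec:central} cannot close this gap. On a long straight path with
equal loads, Lemma~\ref{lem:simplex} gives each inner vertex only about a third
of the frequencies, while on a uniformly loaded region Lemma~\ref{lem:konig}
gives each inner vertex only about a quarter. These two instances together
prevent any mixture of the two constructions from going below $7/6$. It would
also be interesting to find the smallest radius $r$ for which an $r$-local
algorithm has ratio below $5/4$. By Theorem~\ref{thm:lower}, it is at
least~$2$.

\end{document}
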